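# Unconditional exponential relaxation for the Fermi–Dirac BGK equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the BGK equation for fermions on the three-dimensional torus. If the collision frequency is bounded above and below, every finite-energy mild solution converges exponentially fast to the global Fermi–Dirac distribution. The constants depend only on the conserved quantities and on the bounds for the frequency. No smallness, regularity or a priori bound is assumed, and vacuum and saturation are allowed. For nondegenerate, polynomially decaying data of any size, we also prove uniqueness and exponential convergence in weighted $L^\infty$ and Sobolev norms. For the possibly unbounded frequencies of Bae and Yun, the same conclusions hold for data of large amplitude and small relative entropy.

## 1. Introduction

### 1.1 The model

Let $\mathbb T^3=\mathbb R^3/\mathbb Z^3$, $\langle p\rangle^2=1+|p|^2$ and $\psi(p)=(1,p,|p|^2)$. Write
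$$
U[g]=(N,P,E)=\int\psi g\,dp,\qquad |g|_*=\int\langle p\rangle^2|g|\,dp,
$$
$$
\|g\|_{L^1_2}=\int_{\mathbb T^3}|g|_*\,dx,\qquad \|g\|_{\infty,q}=\operatorname{ess\,sup}\langle p\rangle^q|g|.
$$
A function of $p$, or of $(x,p)$, is *admissible* if $0\le g\le1$ and $|g|_*$, respectively $\|g\|_{L^1_2}$, is finite. When $N>0$, put
$$
u=P/N,\qquad I=E-|P|^2/N,\qquad \sigma^2=I/N .
$$
By the bathtub principle, a nonzero admissible $g(p)$ satisfies
$$
I\ge\kappa N^{5/3},\qquad \kappa=\tfrac35\big(\tfrac3{4\pi}\big)^{2/3}, \tag{1.1}
$$
with equality exactly for indicators of balls. Define the open convex set $\Omega$ and the set $\mathcal A$ of admissible moments by
$$
\Omega=\{N>0,\ I>\kappa N^{5/3}\},\qquad \mathcal A=\{0\}\cup\{N>0,\ I\ge\kappa N^{5/3}\}.
$$
Each $U\in\Omega$ is the moment vector of exactly one Fermi–Dirac distribution (Lemma 4),
$$
M_U(p)=\big(e^{a|p-u|^2+c}+1\big)^{-1},\qquad a>0,\ c\in\mathbb R .
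$$
If equality holds in (1.1), $M_U$ is the indicator of the corresponding ball. We set $M_0=0$. The equation is
$$
\partial_tF+p\cdot\nabla_xF=\nu(U)(M_U-F),\qquad U=U[F],\qquad F(0)=F_0. \tag{1.2}
$$
The collision frequency $\nu$ is a Borel function on $\mathcal A$. We use two hypotheses.

* **(B)** $0<\nu_-\le\nu\le\nu_+<\infty$ on $\mathcal A$.
* **(S)** $\nu$ is smooth and positive on $\Omega$.

A constant frequency satisfies both. The frequencies of [1], which have the form $N^j(C_1a^{n_1}+C_2a^{n_2}+C_3)+C_4$, satisfy (S).

Let $S_tg(x,p)=g(x-tp,p)$ and $M=M_{U[F]}$. A *mild solution* on $[0,T)$, $T\le\infty$, is a measurable $F$ with $0\le F\le1$ such that $\|F(t)\|_{L^1_2}$ and $\nu(U)$ are bounded on compact time intervals and
$$
F(t)=S_tF_0+\int_0^tS_{t-s}\big[\nu(U)(M-F)\big](s)\,ds. \tag{1.3}
$$
Integrating against $\psi$ shows that $\bar U=(\bar N,\bar P,\bar E)=\int U(t,x)\,dx$ is conserved.

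If $\bar U\notin\Omega$, the $x$-average of $F(t)$ is zero or the indicator of a ball. This forces $F(t)=M_{\bar U}$ for all $t$. We therefore assume $\bar U\in\Omega$ and set $m=M_{\bar U}$. With $\varphi(s)=s\log s+(1-s)\log(1-s)$, the relative entropy is
$$
\mathcal H(G)=\iint\eta(G|m)\,dp\,dx,\qquad \eta(s|r)=\varphi(s)-\varphi(r)-\varphi'(r)(s-r).
$$
For a weight $w(p)$, define
$$
\mathcal E_{k,w}(t)=\sum_{j+|\alpha|+|\beta|\le k}\big\|\partial_t^j\partial_x^\alpha\partial_p^\beta\big(w(F-m)\big)(t)\big\|_{L^2_{x,p}}^2 .
$$
Time derivatives at $t=0$ are computed from the equation.

### 1.2 Previous results

Bae and Yun [1] proved global existence, uniqueness and exponential decay when $\mathcal E_{k,w}(0)$ is small, with $k\ge3$ and $w=(m-m^2)^{-1/2}$. Their preprint also requires $c>-\ln3$ for $m$. That restriction is already known to be unnecessary for defining $M_U$; see [9], [4] and the published version of [1].

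Choi, Hwang and Song [4] constructed global mild solutions on $\mathbb R^3$ for $\nu=1$ and all admissible data, and justified the semiclassical limit. Their theorems do not address uniqueness or large-time behaviour.

For the classical BGK equation, Perthame [10] proved large-data existence, and Perthame and Pulvirenti [11] proved uniqueness in a weighted $L^\infty$ class. Bae, Ko, Lee and Yun [2] proved exponential decay for large amplitude and small entropy, with weight $q>10$. Lee [8] recently proved exponential decay without smallness. His results are conditional, as in the theory of Desvillettes and Villani [5]. They assume either pointwise upper and lower bounds uniform in time, or a uniform-in-time density bound for Perthame–Pulvirenti solutions.

### 1.3 Results

**Theorem 1 (all finite-energy solutions).** *Assume (B) and let $\bar U\in\Omega$. There are $C,\lambda,n_*,T_0>0$, depending only on $\bar U$ and $\nu_\pm$, such that every mild solution with mean moments $\bar U$ satisfies*
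$$
\mathcal H(F(t))+\|F(t)-m\|_{L^1_2}^2\le Ce^{-\lambda t}\,\mathcal H(F_0), \tag{1.4}
$$
*and $N(t,\cdot)\ge n_*$ a.e. for $t\ge T_0$. If moreover (S) holds and $\nu$ is continuous on $\mathcal A\setminus\{0\}$, then every admissible $F_0$ has a global mild solution.*

For $q>5$ and $L\ge1$, let $\mathcal D(q,L)$ be the set of $F_0$ with $0\le F_0\le1$, $\|F_0\|_{\infty,q}\le L$ and
$$
\int S_t[F_0(1-F_0)]\,dp\ge 1/L\qquad\text{for all }t\in[0,1/L]\text{ and a.e. }x .
$$
Every continuous admissible $F_0$ with $\|F_0\|_{\infty,q}<\infty$ and everywhere positive density lies in some $\mathcal D(q,L)$. Indeed, the integral is then continuous in $(t,x)$ and positive at $t=0$.

**Theorem 2 (large data, strong norms).** *Assume (B) and (S), and let $F_0\in\mathcal D(q,L)$.*

*(i) There is exactly one global mild solution. Its moments stay in a fixed compact subset of $\Omega$, and*
$$
\|F(t)-m\|_{\infty,q}\le Ce^{-\mu t},
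$$
*where $\mu>0$ depends only on $q,\bar U,\nu_\pm$, and $C$ only on these and $L$.*

*(ii) Let $k\ge2$ and $w=\langle p\rangle^\ell$ with $\ell>9/2$. If $\mathcal E_{k,w}(0)<\infty$, then $\mathcal E_{k,w}(t)\le C'e^{-\mu't}$ for some $C',\mu'>0$.*

In particular, let $\nu$ be constant. Every Schwartz datum with $0\le F_0\le1$ and positive density has a unique global smooth solution, which converges exponentially with all its derivatives.

**Theorem 3 (general frequencies).** *Assume only (S), and fix $\bar U\in\Omega$.*

*(i) For all $q>5$ and $L\ge1$ there is $\varepsilon>0$ with the following property. If $F_0\in\mathcal D(q,L)$ has mean moments $\bar U$ and $\mathcal H(F_0)\le\varepsilon$, then (1.4) and the conclusions of Theorem 2 hold. The constants may now also depend on $\nu$, $q$ and $L$.*

*(ii) Let $k\ge2$ and $w=(m-m^2)^{-1/2}$. If $F_0$ is admissible with mean moments $\bar U$ and $\mathcal E_{k,w}(0)$ is small enough, there is a unique global mild solution, and $\mathcal E_{k,w}(t)\le Ce^{-\mu t}\mathcal E_{k,w}(0)$.*

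Theorems 1 and 2 are the main new results. They remove the smallness assumption of [1] for bounded frequencies, and they require no a priori bounds of the kind used in [5, 8]. To my knowledge, they are the first large-data convergence and uniqueness theorems for (1.2). Theorem 3 covers all the frequencies of [1]. Part (i) allows large amplitude, and part (ii) recovers the estimate of [1] in its original norm, with $k\ge2$.

We do not treat large entropy together with unbounded $\nu$, and we do not claim uniqueness for data that merely have finite energy.

### 1.4 Method

A local equilibrium is radially decreasing and bounded by $1$, so it is an average of indicators of balls. Its moments after free transport on the torus are averages of lattice sums. Counting lattice points in balls gives a pointwise lower bound on the density after a waiting time that depends only on the total mass.

By (1.1), this gives a lower bound on the velocity spread. The energy must then disperse, and the high-velocity tails become a small fraction of the initial entropy. This closes a linear inequality between the entropy and its time-integrated dissipation. The Pauli bound is essential throughout, and we make no claim about the classical BGK equation.

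The last step is an observability argument, as in Tran [13] and Lee [8]; Lee also uses the mixing effect of a long free flight. The use of Young's inequality with relative entropy follows [3]. Splitting Duhamel's formula into short and long flights is a standard device [7]. Lemma 7 refines an estimate of [11].

**Conventions.** We write $V=U-\bar U$. In Sections 2–4, constants depend only on $\bar U$ and $\nu_\pm$ unless indicated otherwise.

## 2. Preliminaries

### 2.1 Equilibria

**Lemma 4.** *The map $(a,u,c)\mapsto U$ is a diffeomorphism onto $\Omega$. There are absolute constants $b,C>0$ such that, for $U\in\mathcal A\setminus\{0\}$,*
$$
M_U(p)\le CN\sigma^{-3}e^{-b|p-u|^2/\sigma^2},\qquad N\sigma^{-3}\le\kappa^{-3/2}. \tag{2.1}
$$

*Proof.* The first assertion is known, but the proof is short. Let $g_c=(e^{|p|^2+c}+1)^{-1}$ and put
$$
n_j=\int|p|^jg_c\,dp,\qquad d_j=\int|p|^jg_c(1-g_c)\,dp .
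$$
The moment equations are $u=P/N$, $a=(n_0/N)^{2/3}$ and $NI^{-3/5}=n_0n_2^{-3/5}$. We have $n_j'=-d_j$, and integration by parts gives $d_2=\frac32n_0$ and $d_4=\frac52n_2$. By Cauchy–Schwarz,
$$
\frac{d}{dc}\log\big(n_0n_2^{-3/5}\big)=-\frac25\,\frac{d_0d_4-d_2^2}{n_0n_2}<0 .
$$
The function $n_0n_2^{-3/5}$ tends to $0$ as $c\to\infty$. Rescaling $p$ by $|c|^{1/2}$ shows that it tends to $\kappa^{-3/5}$ as $c\to-\infty$. This proves the first assertion.

If $c\ge-1$, then $M_U\asymp e^{-c}e^{-a|p-u|^2}$. Hence $\sigma^2\asymp1/a$ and $e^{-c}\asymp N\sigma^{-3}$, which gives the Gaussian bound.

If $c<-1$, put $r^2=|c|/a$. Then
$$
\tfrac12\mathbf 1_{B(u,r)}\le M_U\le e^{1-|p-u|^2/r^2}.
$$
The same inequalities hold for the indicator of $B(u,r)$. They give $N\asymp r^3$ and $\sigma\asymp r$, and the Gaussian bound follows again. The second inequality in (2.1) is (1.1). ∎

Fix $r_0>0$ with $\overline B(\bar U,r_0)\subset\Omega$. By smoothness,
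$$
|M_U-m|+|\nabla_p(M_U-m)|\le C|V|e^{-b_0|p|^2}\qquad\text{if }|V|\le r_0. \tag{2.2}
$$
For $|V|>r_0$ we can use $0\le M_U\le1$, or (2.1) together with $|u|^2+\sigma^2=E/N$. This gives
$$
|M_U-m|\le C|V|\qquad\text{for all }U\in\mathcal A, \tag{2.3}
$$
$$
|M_U-m|\le C_{n,K}|V|e^{-b_{n,K}|p|^2}\qquad\text{if }N\ge n>0,\ N+E\le K. \tag{2.4}
$$

### 2.2 Duhamel's formula

A mild solution is absolutely continuous along almost every characteristic. Put
$$
\omega(s,t)=\exp\Big(-\int_s^t\nu\big(U(r,x-(t-r)p)\big)\,dr\Big).
$$
Then, for $s\le t$,
$$
F(t)=\omega(s,t)S_{t-s}F(s)+\int_s^t\partial_r\omega(r,t)\,S_{t-r}M(r)\,dr. \tag{2.5}
$$
The weights are nonnegative and have total mass $1$. Under (B),
$$
\nu_-e^{-\nu_+(t-r)}\le\partial_r\omega(r,t)\le\nu_+e^{-\nu_-(t-r)}.
$$
Since $S_tm=m$, it follows that
$$
|F(t)-m|\le e^{-\nu_-(t-s)}S_{t-s}|F(s)-m|+\nu_+\int_s^te^{-\nu_-(t-r)}S_{t-r}|M(r)-m|\,dr. \tag{2.6}
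$$

### 2.3 Entropy

Set
$$
\Phi(r)=\frac{r^2}{1+r},\qquad Q(g)=\int_{\mathbb T^3}\Phi(|g|_*)\,dx .
$$
The function $\Phi$ is convex and increasing on $[0,\infty)$. It satisfies $\frac12\min(r,r^2)\le\Phi(r)\le\min(r,r^2)$, and $\Phi(Ar)\le A^2\Phi(r)$ for $A\ge1$.

Let $\pi$ be a positive measure of mass at most $A$, where $A\ge1$. Jensen's inequality gives
$$
|g|\le\int|g_z|\,d\pi(z)\quad\Longrightarrow\quad Q(g)\le A\int Q(g_z)\,d\pi(z). \tag{2.7}
$$

For a mild solution, write $\mathcal H(t)=\mathcal H(F(t))$, $\mathcal H_0=\mathcal H(0)$ and
$$
D(t)=\iint\big(\varphi(F)-\varphi(M)\big)\,dp\,dx .
$$
These integrals converge because $|\varphi(s)|\le\langle p\rangle^2s+e^{-|p|^2}$.

**Lemma 5.** *Assume (B). Every mild solution satisfies $\mathcal H_0\le C$ and, for all $\tau\ge0$ and $s\le t$,*
$$
2\|F(t)-M(t)\|_{L^2_{x,p}}^2\le D(t),\qquad \mathcal H(t)\le D(t)+C\int\Phi(|V(t)|)\,dx, \tag{2.8}
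$$
$$
Q\big(S_\tau(F(t)-m)\big)+Q\big(S_\tau(M(t)-m)\big)+\|F(t)-m\|_{L^1_2}^2\le C\mathcal H(t), \tag{2.9}
$$
$$
\mathcal H(t)+\nu_-\int_s^tD(r)\,dr\le\mathcal H(s). \tag{2.10}
$$

*Proof.* Where $U\in\Omega$, the function $\varphi'(M)$ is a linear combination of the components of $\psi$. Since $\varphi''\ge4$,
$$
\int\big(\varphi(F)-\varphi(M)\big)dp=\int\eta(F|M)\,dp\ge2\int(F-M)^2dp .
$$
Where $U\notin\Omega$, we have $F=M$. This proves the first part of (2.8). Moment matching also gives $\mathcal H(F)=D+\mathcal H(M)$.

The function $U\mapsto\int\eta(M_U|m)\,dp$ is smooth near $\bar U$, is nonnegative, and vanishes at $\bar U$. So it is at most $C|V|^2$ for $|V|\le r_0$. Since $\varphi\le0$, we also have
$$
\eta(s|m)\le C\langle p\rangle^2s-\log(1-m).
$$
This bounds the same function by $C|V|$ for $|V|>r_0$, which completes (2.8). It also gives $\mathcal H_0\le C$.

Next, $\eta(s|m)\ge s\log(s/m)-s+m$. Young's inequality therefore gives
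$$
z(s-m)\le\eta(s|m)+m(e^z-1-z)\qquad(z\in\mathbb R).
$$
For admissible $g(p)$, take $s=g$ and $z=\theta\langle p\rangle^2\operatorname{sgn}(g-m)$. Here $0\le\theta\le\bar a/2$, and $\bar a$ is the parameter $a$ of $m$. Integration yields
$$
\theta|g-m|_*\le\int\eta(g|m)\,dp+C\theta^2 .
$$
Optimizing in $\theta$ gives $\Phi(|g-m|_*)\le C\int\eta(g|m)\,dp$. Hence $Q(G-m)\le C\mathcal H(G)$ for every admissible $G(x,p)$.

The first two terms of (2.9) are now controlled, because $\mathcal H(S_\tau G)=\mathcal H(G)$ and $\mathcal H(M)\le\mathcal H(F)$. For the third, use $\Phi(\|F-m\|_{L^1_2})\le Q(F-m)$ and $\|F-m\|_{L^1_2}\le2(\bar N+\bar E)$.

For (2.10) we argue as in [4]. Along a characteristic, every convex $\tilde\varphi\in C^1[0,1]$ satisfies
$$
\frac d{dt}\tilde\varphi(F)=\nu\,\tilde\varphi'(F)(M-F)\le\nu\big(\tilde\varphi(M)-\tilde\varphi(F)\big).
$$
Integrate in time, let $\tilde\varphi\to\varphi$ uniformly, and integrate in $(x,p)$. The frequency does not depend on $p$, and $\int(\varphi(F)-\varphi(M))\,dp\ge0$. Conservation of $\bar U$ then gives (2.10). ∎

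Since $|V|\le|F-m|_*$, (2.9) also gives
$$
\int\Phi(|V(t)|)\,dx+\|V(t)\|_{L^1}^2\le C\mathcal H(t). \tag{2.11}
$$

## 3. Free transport of local equilibria

For $h>0$, define the lattice sum
$$
\Sigma_hg(z)=h^3\sum_{j\in\mathbb Z^3}g(z+hj).
$$
The substitution $y=x-\tau p$ and periodicity give
$$
\int S_\tau G(x,p)\,dp=\int_{[0,1)^3}\Sigma_h[G(y,\cdot)]\big(h(x-y)\big)\,dy,\qquad h=1/\tau. \tag{3.1}
$$
If $\gamma\ge0$ is even on $\mathbb R$ and nonincreasing on $[0,\infty)$, then
$$
h\sum_{j\in\mathbb Z}\gamma(z+hj)\le\int\gamma+2h\gamma(0). \tag{3.2}
$$
All bounds on $\Sigma_h$ below are uniform in $z$.

**Lemma 6.** *Let $U:\mathbb T^3\to\mathcal A$ be integrable with mean $\bar U$, and let $G(x,p)=M_{U(x)}(p)$. Then, pointwise in $x$ and for $\tau>0$,*
$$
\int S_\tau G\,dp\ge\frac{\bar N}4-\frac{4\pi}{3\tau^3}. \tag{3.3}
$$
*If moreover $N\ge n>0$ a.e., then*
$$
|S_\tau G|_*\le C_n(1+\tau^{-3})\qquad(\tau>0), \tag{3.4}
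$$
$$
\big|U[S_\tau G]-\bar U\big|\le C_n\tau^{-1}\|V\|_{L^1}\qquad(\tau\ge1). \tag{3.5}
$$

*Proof.* Tile $\mathbb R^3$ by cubes of side $h$ centred at the points $z+hj$. Let $p'$ be the centre of the cube containing $p$. Then $|p-p'|<h$ and $\Sigma_hg=\int g(p')\,dp$. We also have
$$
M_U=\int_0^1\mathbf 1_{B_s}\,ds,\qquad B_s=\{M_U>s\},
$$
and each $B_s$ is empty or a ball centred at $u$.

*Proof of (3.3).* For a ball $B$ of radius $r$,
$$
\Sigma_h\mathbf 1_B\ge\tfrac{4\pi}3(r-h)_+^3\ge\tfrac14|B|-\tfrac{4\pi}3h^3 .
$$
Integrating over $s\in(0,1)$ gives $\Sigma_hM_U\ge N/4-\frac{4\pi}3h^3$. Now apply (3.1).

*Proof of (3.4).* By (1.1), $\sigma^2\ge\kappa n^{2/3}$. Since $N+E=N(1+|u|^2+\sigma^2)$, (2.1) gives
$$
\langle p\rangle^2M_U\le C(N+E)\sigma^{-3}e^{-b|p-u|^2/(2\sigma^2)}.
$$
Apply (3.2) in each coordinate to obtain
$$
\Sigma_h(\langle p\rangle^2M_U)\le C(N+E)(1+h/\sigma)^3 .
$$
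Then apply (3.1).

*Proof of (3.5).* Now $h\le1\le C_n\sigma$. Let $B=B(u,r)$ and $\rho=r+\sigma$. Compare $(\psi\mathbf 1_B)(p')$ with $(\psi\mathbf 1_B)(p)$.

* The difference vanishes for $|p-u|>r+h$.
* It is at most $C_nh(1+|u|^2+\rho^2)$ for $|p-u|<r-h$.
* It is at most $C_n(1+|u|^2+\rho^2)$ on the remaining shell, whose volume is at most $C_nh\rho^3$.

Therefore
$$
\Big|\Sigma_h(\psi\mathbf 1_B)-\int_B\psi\,dp\Big|\le C_nh(1+|u|^2+\rho^2)\rho^3 .
$$
Let $\Lambda=CN\sigma^{-3}$ be the prefactor in (2.1). The set $B_s$ is empty for $s\ge\Lambda$. For $s<\Lambda$, its radius is at most $\sigma(b^{-1}\log(\Lambda/s))^{1/2}$. Integration in $s$ gives
$$
|\Sigma_h(\psi M_U)-U|\le C_nh\Lambda\sigma^3(1+|u|^2+\sigma^2)\le C_nh(N+E). \tag{3.6}
$$
We claim that
$$
\big|\Sigma_h\big(\psi(M_U-m)\big)-V\big|\le C_nh|V| .
$$
If $|V|>r_0$, apply (3.6) to $U$ and to $\bar U$, and use $N+E+\bar N+\bar E\le C|V|$. If $|V|\le r_0$, compare the values of $\psi(M_U-m)$ at $p'$ and $p$ using (2.2). This proves the claim.

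Finally, apply (3.1) to $\psi(G-m)$. Since $\int V\,dy=0$, we obtain (3.5). ∎

## 4. Exponential relaxation

We prove the estimates in Theorem 1. Existence is proved in Section 5.5. All times below lie in the interval on which the solution is defined.

### Step 1. The vacuum fills

Let $\tau_0^3=32\pi/(3\bar N)$ and $T_0=\tau_0+1$. For $\tau\ge\tau_0$, the right side of (3.3) is at least $\bar N/8$. In (2.5), keep only the times with $t-r\in[\tau_0,T_0]$. This gives
$$
N(t,x)\ge n_*:=\tfrac18\bar N\nu_-e^{-\nu_+T_0}\qquad(t\ge T_0). \tag{4.1}
$$
Thus (3.4) and (3.5) apply to $M(r)$ for every $r\ge T_0$.

### Step 2. Energy does not concentrate

Let $0<\varepsilon<1$. Constants without a subscript $\varepsilon$ do not depend on it. Put $\delta=\varepsilon/\nu_+$, and choose $t_\varepsilon\ge\delta$ with $e^{-\nu_-t_\varepsilon}\le\varepsilon$.

For $t\ge T_0+t_\varepsilon$, (2.6) gives $|F(t)-m|\le g_1+g_2$, where
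$$
g_1=\varepsilon S_{t-T_0}|F(T_0)-m|+\nu_+\int_{t-\delta}^tS_{t-r}|M(r)-m|\,dr,
$$
$$
g_2=\nu_+\int_{T_0}^{t-\delta}e^{-\nu_-(t-r)}S_{t-r}\big(M(r)+m\big)\,dr .
$$
The weights in $g_1$ have total mass $2\varepsilon$. By (2.7), (2.9) and (2.10),
$$
Q(g_1)\le C\varepsilon\mathcal H_0 .
$$
By (3.4), there is a constant $K_\varepsilon\ge1$ with $|g_2|_*+|m|_*\le K_\varepsilon$.

Put $W=N+E=|F|_*$ and $A_t=\{x:W(t,x)>2K_\varepsilon\}$. Since $W\le K_\varepsilon+|g_1|_*$, on $A_t$ we have $|g_1|_*\ge W/2\ge1$. Hence $W\le4\Phi(|g_1|_*)$ there, and
$$
\int_{A_t}W\,dx\le C\varepsilon\mathcal H_0\qquad(t\ge T_0+t_\varepsilon). \tag{4.2}
$$

### Step 3. The tails are small relative to the entropy

Let $\chi_R=\mathbf 1_{\{|p|>R\}}$, $\tau\ge0$ and $t\ge T_0+t_\varepsilon$. We split $M(t)-m$ according to $A_t$.

The map $S_\tau$ preserves the $L^1_2$ norm, and $\Phi(r)\le r$. So (4.2) gives
$$
Q\big(S_\tau[\mathbf 1_{A_t}(M(t)-m)]\big)\le\int_{A_t}(W+|m|_*)\,dx\le 2\int_{A_t}W\,dx\le C\varepsilon\mathcal H_0 .
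$$
Outside $A_t$ we have $N\ge n_*$ and $W\le2K_\varepsilon$. There (2.4) applies, and $|V|^2\le C_\varepsilon\Phi(|V|)$. By $\Phi(r)\le r^2$ and Minkowski's inequality,
$$
Q\big(\chi_RS_\tau[\mathbf 1_{A_t^c}(M(t)-m)]\big)\le C_\varepsilon\Big(\int_{|p|>R}\langle p\rangle^2e^{-b_\varepsilon|p|^2}dp\Big)^2\int\Phi(|V(t)|)\,dx .
$$
By (2.11), we can fix $R=R_\varepsilon$ so that this is at most $\varepsilon\mathcal H_0$. Therefore
$$
Q\big(\chi_RS_\tau(M(t)-m)\big)\le C\varepsilon\mathcal H_0\qquad(t\ge T_0+t_\varepsilon,\ \tau\ge0). \tag{4.3}
$$
Now multiply (2.6), with $s=T_0+t_\varepsilon$, by $\chi_R$. Using (2.7), (2.9) and (4.3), we obtain
$$
Q\big(\chi_R(F(t)-m)\big)\le C\varepsilon\mathcal H_0\qquad(t\ge T_0+2t_\varepsilon). \tag{4.4}
$$

### Step 4. The entropy contracts

Let $\tau\ge1$, $t\ge T_0+2t_\varepsilon+\tau$ and $G=S_\tau M(t-\tau)$. Then
$$
|V(t)|\le|U[G]-\bar U|+|\chi_R(F(t)-m)|_*+|\chi_R(G-m)|_*+|(1-\chi_R)(F(t)-G)|_* .
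$$
By (3.5) and (2.11), the first term is at most $C\tau^{-1}\mathcal H_0^{1/2}$. The next two are controlled by (4.4) and (4.3).

The last term is at most $C_\varepsilon\|F(t)-G\|_{L^2_p}$. By (1.3),
$$
\|F(t)-G\|_{L^2_{x,p}}\le\|(F-M)(t-\tau)\|_{L^2_{x,p}}+\nu_+\int_{t-\tau}^t\|(F-M)(r)\|_{L^2_{x,p}}\,dr .
$$
Apply $\Phi$ to the bound for $|V(t)|$, integrate in $x$, and use both parts of (2.8). This gives
$$
\mathcal H(t)\le C_0(\tau^{-2}+\varepsilon)\mathcal H_0+C_{\varepsilon,\tau}\Big(D(t)+D(t-\tau)+\int_{t-\tau}^tD\Big),
$$
where $C_0$ is independent of $\varepsilon$ and $\tau$.

Fix $\varepsilon$ and $\tau$ with $C_0(\tau^{-2}+\varepsilon)\le\frac12$, and put $T_1=T_0+2t_\varepsilon+\tau+1$. Integrate over $t\in[T_1-1,T_1]$ and use (2.10):
$$
\mathcal H(T_1)\le\tfrac12\mathcal H_0+C_1\big(\mathcal H_0-\mathcal H(T_1)\big).
$$
Hence
$$
\mathcal H(T_1)\le\frac{C_1+1/2}{C_1+1}\,\mathcal H_0 .
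$$
The constants $T_1$ and $C_1$ depend only on $\bar U$ and $\nu_\pm$. Since $\bar U$ is conserved, the argument can be restarted at $T_1,2T_1,\dots$. Monotonicity of $\mathcal H$ and (2.9) now give (1.4). ∎

## 5. Existence, uniqueness and uniform convergence

### 5.1 A weighted bound for the equilibrium

**Lemma 7.** *Let $q>5$. If $g(p)$ is admissible and nonzero, and $g=g_1+g_2$ with $g_1,g_2\ge0$, then*
$$
\|M_{U[g]}\|_{\infty,q}\le C_q\Big(1+\|g_1\|_{\infty,q}+\big(E[g_2]/N[g]\big)^{q/2}\Big).
$$

*Proof.* Put $\rho^2=E/N=|u|^2+\sigma^2$ and
$$
J(g)=N\sigma^{-3}\rho^q=N^{(5-q)/2}I^{-3/2}E^{q/2}.
$$
By (2.1), $\|M_{U[g]}\|_{\infty,q}\le C_q(1+J(g))$.

We first show, as in [11], that $J(g)\le C_q\|g\|_{\infty,q}$.

If $|u|\ge4\sigma$, Chebyshev's inequality puts mass at least $3N/4$ in $B(u,2\sigma)$. On this ball $|p|\ge\rho/4$. Hence $N\le C_q\sigma^3\rho^{-q}\|g\|_{\infty,q}$, as required.

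If $|u|<4\sigma$, then $\rho\le5\sigma$, and the bound follows from
$$
\tfrac34N\rho^2\le\int_{|p|>\rho/2}|p|^2g\,dp\le C_q\rho^{5-q}\|g\|_{\infty,q}.
$$

Now consider the splitting. If $E[g]\le2E[g_2]$, then (2.1) gives
$$
J(g)\le\kappa^{-3/2}\big(2E[g_2]/N[g]\big)^{q/2}.
$$
Otherwise $E[g]\le2E[g_1]$. We also have $N[g]\ge N[g_1]$ and $I[g]\ge I[g_1]$, the latter because $I[g]=\min_v\int|p-v|^2g\,dp$. Since $q>5$,
$$
J(g)\le2^{q/2}J(g_1)\le C_q\|g_1\|_{\infty,q}.\qquad ∎
$$

### 5.2 Existence and uniqueness in Theorem 2

For $\delta>0$, let
$$
\mathcal K(L,\delta)=\Big\{U[g]:\ 0\le g\le1,\ \|g\|_{\infty,q}\le L,\ \int g(1-g)\,dp\ge\delta\Big\}.
$$
The functions $g$ in this definition form a closed, convex, dominated subset of $L^1(\langle p\rangle^2dp)$. That set is weakly compact, and it contains neither $0$ nor an indicator. So $\mathcal K(L,\delta)$ is a compact convex subset of $\Omega$.

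**Local existence.** Let $\mathcal K=\mathcal K(2L,1/(2L))$. For a measurable $U:[0,t_1]\times\mathbb T^3\to\mathcal K$, define $F^U$ by (2.5) with $s=0$. Then $0\le F^U\le1$. If $t_1\le1/L$ is small, then
$$
\|F^U\|_{\infty,q}\le L+Ct_1\le2L,\qquad \int F^U(1-F^U)\,dp\ge\frac{e^{-\nu_+t_1}}L\ge\frac1{2L}.
$$
The second bound uses concavity of $s(1-s)$. Thus $U[F^U]$ takes values in $\mathcal K$.

The maps $U\mapsto\nu(U)$ and $U\mapsto M_U$, the latter with the norm $\|\cdot\|_{\infty,q}$, are Lipschitz on $\mathcal K$. Hence
$$
\|F^U-F^{U'}\|_{\infty,q}\le Ct_1\|U-U'\|_{L^\infty}.
$$
For small $t_1=t_1(q,L,\nu)$, the map $U\mapsto U[F^U]$ is a contraction. Its fixed point gives a mild solution.

**Continuation.** Lemma 7 with $g_2=0$, (2.5) and Gronwall's inequality give
$$
\|F(t)\|_{\infty,q}\le(1+L)e^{C_q\nu_+t}. \tag{5.1}
$$
On $[0,t_1]\times\mathbb T^3\times\{|p|\le1\}$ we have $M(1-M)\ge c_1>0$. By (2.5) and concavity,
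$$
F(1-F)\ge c_1\nu_-t_1e^{-\nu_+t}\qquad(t\ge t_1,\ |p|\le1).
$$
So on each bounded interval of times $t\ge t_1$, the function $F(t)$ stays in one class $\mathcal D(q,L')$. The solution is therefore global. On bounded time intervals, its moments stay in a compact subset of $\Omega$.

**Uniqueness.** Let $F'$ be any mild solution with the same datum, and let $U'$ be its moments. On a bounded time interval,
$$
|M_U-M_{U'}|_*+|\nu(U)-\nu(U')|\le C|U-U'| .
$$
When $|U-U'|$ is small, this follows from smoothness near the compact range of $U$. Otherwise it follows from $|M_{U'}|_*=N'+E'$ and the boundedness of $\nu(U')$.

Since $|M-F|_*\le2(N+E)\le C$, (1.3) gives
$$
\|(F-F')(t)\|_{L^1_2}\le C\int_0^t\|(F-F')(s)\|_{L^1_2}\,ds .
$$
Hence $F'=F$. This argument uses only (S) and the fact that $U$ stays in a compact subset of $\Omega$ on bounded time intervals.

### 5.3 Decay in Theorem 2(i)

**A uniform bound.** Let $B(t)=\sup_{s\le t}\|M(s)\|_{\infty,q}$, which is finite. For $t\ge T_0+\delta$, use (2.5) with $s=T_0$. Let $g_2$ be the contribution of $r\in[T_0,t-\delta]$, and let $g_1$ be the rest. Then, using (3.4) for $g_2$,
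$$
\|g_1\|_{\infty,q}\le\|F(T_0)\|_{\infty,q}+\nu_+\delta B(t),\qquad E[g_2]\le C_\delta .
$$
Lemma 7, (4.1) and (5.1) give
$$
\|M(t)\|_{\infty,q}\le C_q\nu_+\delta B(t)+C_{\delta,q,L}.
$$
Choose $\delta$ with $C_q\nu_+\delta=\frac12$. Times before $T_0+\delta$ are covered by (5.1) and Lemma 7. We conclude that $\sup_tB(t)\le C(q,L,\bar U,\nu_\pm)$.

**Convergence.** Choose $0<\theta<1/3$ with $q'=(1-\theta)q>5$. Interpolating the uniform bound with (2.3) gives
$$
|M-m|\le C\langle p\rangle^{-q'}|V|^\theta .
$$
Since $\langle p\rangle^{2-q'}\le\prod_i(1+p_i^2)^{(2-q')/6}$, (3.2) gives $\Sigma_h\langle p\rangle^{2-q'}\le C(1+h)^3$. By Hölder's inequality and (3.1),
$$
|S_\tau(M(r)-m)|_*\le C\Big(\int\langle p\rangle^{2-q'}|V(r,x-\tau p)|\,dp\Big)^\theta\le C(1+\tau^{-3\theta})\|V(r)\|_{L^1}^\theta .
$$
The singularity at $\tau=0$ is integrable. Define
$$
F^\flat(t)=\omega(0,t)S_tF_0+\big(1-\omega(0,t)\big)m .
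$$
By (2.5) and (1.4), with $\mu=\frac12\min(\nu_-,\theta\lambda)$,
$$
\operatorname*{ess\,sup}_x|F(t)-F^\flat(t)|_*\le Ce^{-\mu t}\,\mathcal H_0^{\theta/2}. \tag{5.2}
$$
Also $|F^\flat(t)-m|_*\le Ce^{-\nu_-t}$. Hence $\|V(t)\|_{L^\infty}\le Ce^{-\mu t}$. In particular, $U$ stays in one compact subset of $\Omega$ for all time.

By (2.2) and the uniform bound, $\|M-m\|_{\infty,q}\le C\|V\|_{L^\infty}$. Inserting this in (2.6) completes the proof of Theorem 2(i). ∎

### 5.4 Proof of Theorem 3(i)

We truncate the frequency and show that the truncation is never active. Enlarge $L$ so that $\|m\|_{\infty,q}\le L$. Choose $R$ with $\int_{|p|>R}L\langle p\rangle^{-q}dp\le1/(2L)$, and put
$$
\delta_1=\frac1{2L}\min_{|p|\le R}m(1-m).
$$
Let $\mathcal K_1\subset\Omega$ be a compact neighbourhood of $\mathcal K(L,\delta_1)$. Put
$$
\nu_1=\min_{\mathcal K_1}\nu,\qquad \delta_2=(1-e^{-\nu_1/L})\int m(1-m)\,dp .
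$$
Let $\mathcal K_2\subset\Omega$ be a compact neighbourhood of $\mathcal K_1\cup\mathcal K(L,\delta_2)$. Choose $\zeta\in C_c^\infty(\Omega;[0,1])$ equal to $1$ on $\mathcal K_2$, and set $\tilde\nu=\zeta\nu+1-\zeta$.

The frequency $\tilde\nu$ satisfies (B) and (S), and depends only on $\nu,q,L,\bar U$. Let $F$ be the solution with frequency $\tilde\nu$. Then $\|F^\flat\|_{\infty,q}\le L$. By concavity, with $\omega=\omega(0,t)$,
$$
F^\flat(1-F^\flat)\ge\omega\,S_t[F_0(1-F_0)]+(1-\omega)\,m(1-m). \tag{5.3}
$$

The right side is at least $m(1-m)S_t[F_0(1-F_0)]$. So $U[F^\flat]\in\mathcal K(L,\delta_1)$ for $t\le1/L$. If $\mathcal H_0$ is small, (5.2) gives $U\in\mathcal K_1$ for these times.

It follows that $\omega(0,t)\le e^{-\nu_1/L}$ for $t\ge1/L$. For these times, (5.3) gives $U[F^\flat]\in\mathcal K(L,\delta_2)$. If $\mathcal H_0$ is small, (5.2) gives $U\in\mathcal K_2$.

Thus $\tilde\nu(U)=\nu(U)$ at all times, and $F$ solves the original equation. It is unique by Section 5.2. All the estimates follow from Theorems 1 and 2 for $\tilde\nu$; Theorem 2(ii) is proved in Section 6. ∎

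### 5.5 Existence in Theorem 1

We use compactness, as in [10, 4]. Let
$$
F_0^j=(1-\tfrac1j)F_0\mathbf 1_{\{|p|\le j\}}+\tfrac1{2j}\mathbf 1_{\{|p|\le1\}} .
$$
Then $F_0^j\to F_0$ in $L^1_2$, and $F_0^j\in\mathcal D(8,L_j)$ for some $L_j$. Let $F^j$ be the corresponding solutions.

By dominated convergence, we can choose $R_i\ge2^i$ so large that
$$
\Theta(r)=\sum_{i\ge1}\frac{r^2}{R_i+r}\qquad\text{satisfies}\qquad\iint\Theta(|p|^2)F_0<\infty .
$$
The function $\Theta$ is convex and increasing, $\Theta(r)\le r^2$, and $\Theta(r)/r\to\infty$. Also $\Theta(Ar)\le A^2\Theta(r)$ for $A\ge1$. For a nonzero admissible $g(p)$, (2.1) and Jensen's inequality give
$$
\int\Theta(|p|^2)M_{U[g]}\le\Theta(E/N)\int\Big(1+\frac{N^2|p|^4}{E^2}\Big)M_{U[g]}\le CN\Theta(E/N)\le C\int\Theta(|p|^2)g .
$$
By Gronwall's inequality, $\iint\Theta(|p|^2)F^j(t)$ is bounded uniformly in $j$ on bounded time intervals. So the energy tails are uniformly small.

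Both $F^j$ and $(\partial_t+p\cdot\nabla_x)F^j$ are bounded in $L^2((0,T)\times\mathbb T^3\times\mathbb R^3)$. The averaging lemma [6] states that, under these bounds, $\int F^j\chi(p)\,dp$ is relatively compact in $L^2_{\rm loc}$ for each $\chi\in C_c^\infty$. Along a subsequence, therefore, $F^j\rightharpoonup F$ weakly-$*$ in $L^\infty$ and $U^j\to U=U[F]$ almost everywhere.

At almost every $(t,x)$, we have $M_{U^j}\rightharpoonup M_U$ weakly-$*$ in $L^\infty_p$. This is clear if $U\in\Omega$ or $U=0$. In the remaining case, (2.1) shows that every weak limit is admissible with moments $U$, so it equals $M_U$ by the equality case of (1.1).

Where $U\ne0$, we have $\nu(U^j)\to\nu(U)$. Where $U=0$, both $F^j$ and $M_{U^j}$ tend to $0$ in $L^1_p$. We can thus pass to the limit in (1.3). The right side of (1.3) defines a representative of $F$ that is continuous in $L^1_2$, and this is a global mild solution. ∎

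## 6. Sobolev norms

We prove Theorems 2(ii) and 3(ii) together. Let $\mathcal O\ni\bar U$ be open and convex, with compact closure in $\Omega$. We need a smooth positive weight such that
$$
\langle p\rangle^3/w\in L^2,\qquad |\partial_U^\gamma\partial_p^\beta(wM_U)|\le C_{\beta\gamma}e^{-b_1|p|^2}\quad(U\in\overline{\mathcal O}).
$$
These conditions hold for $w=\langle p\rangle^\ell$ with $\ell>9/2$ and any $\mathcal O$. They hold for $w=(m-m^2)^{-1/2}$ if $\mathcal O$ is a small ball on which $a\ge\frac34\bar a$.

Put $f=w(F-m)$, $G=w(M-m)$, $\bar\nu=\nu(\bar U)$ and $X=L^2_p(H^k_x)$. Define
$$
y=\|f\|_X,\qquad y_\infty=\|f\|_{L^2_p(L^\infty_x)},\qquad z=\|V\|_{H^k}.
$$
Since $k\ge2$, we have $z\le Cy$ and $\|V\|_{L^\infty}\le Cy_\infty\le Cy$. The equation reads
$$
(\partial_t+p\cdot\nabla_x+\bar\nu)f=\bar\nu G+\Gamma,\qquad \Gamma=(\nu-\bar\nu)(G-f). \tag{6.1}
$$
The standard Moser composition and product estimates [12, Chapter 13] give, for $0\le j\le k$,
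$$
\|\partial_p^\beta G(\cdot,p)\|_{H^j}\le Ce^{-b_1|p|^2}\|V\|_{H^j},\qquad \|\nu-\bar\nu\|_{H^k}\le Cz,\qquad \|\Gamma\|_X\le Cy_\infty y. \tag{6.2}
$$
The first estimate also holds for $\psi(M-m)$, after decreasing $b_1$.

The right side of (6.1) is locally Lipschitz in $X$ while $U$ takes values in $\mathcal O$, and $S_t$ is a strongly continuous group of isometries of $X$. So there is a local solution $f\in C([0,T);X)$. It continues as long as $y$ stays bounded and $U$ stays in a compact subset of $\mathcal O$.

By (2.5), this solution satisfies $0\le F\le1$, so it is a mild solution. Changing $\nu$ outside $\mathcal O$, we may apply (1.4). Since $V$ is bounded, (2.11) gives
$$
\|V(t)\|_{L^2}\le Ce^{-\lambda t/2}\mathcal H_0^{1/2}. \tag{6.3}
$$

### 6.1 Spatial derivatives

For functions $g$ decaying in $p$, we have
$$
\nabla_x\int S_\tau g\,dp=\tau^{-1}\int S_\tau\nabla_pg\,dp .
$$
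Taking $g=\psi(M-m)$ and using (6.2), we get
$$
\|U[S_\tau(M-m)]\|_{H^k}\le C\min\big\{z,\ (1+\tau^{-1})\|V\|_{H^{k-1}}\big\}.
$$
Let $0<\delta<1$. By interpolation, $\|V\|_{H^{k-1}}\le\delta^2z+C_\delta\|V\|_{L^2}$. So the left side is at most $Cz$ for $\tau\le\delta$, and at most $C\delta z+C_\delta\|V\|_{L^2}$ for $\tau\ge\delta$.

In this section let $\mu=\frac12\min(\bar\nu,\lambda)$, and put
$$
Y(t)=\sup_{s\le t}e^{\mu s}y(s),\qquad Z(t)=\sup_{s\le t}e^{\mu s}z(s).
$$
Apply Duhamel's formula to (6.1). Estimating first its moments and then its $X$ norm, and using (6.2) and (6.3), we obtain
$$
Z(t)\le Cy(0)+C\delta Z(t)+C_\delta\mathcal H_0^{1/2}+C\int_0^ty_\infty Y\,ds,
$$
$$
Y(t)\le y(0)+CZ(t)+C\int_0^ty_\infty Y\,ds .
$$
Fixing $\delta$ small gives
$$
Y(t)\le C\big(y(0)+\mathcal H_0^{1/2}\big)+C\int_0^ty_\infty(s)Y(s)\,ds. \tag{6.4}
$$

*In the setting of Theorem 2(ii),* choose $\mathcal O$ to contain the compact set from Theorem 2(i). By uniqueness, the solution in $X$ is the global mild solution. By (2.6),
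$$
y_\infty(t)\le e^{-\nu_-t}y_\infty(0)+C\int_0^te^{-\nu_-(t-s)}\|V(s)\|_{L^\infty}\,ds .
$$
This is integrable on $(0,\infty)$ by Theorem 2(i). Gronwall's inequality in (6.4) bounds $Y$, and the solution remains in $X$ for all time.

*In the setting of Theorem 3(ii),* the inequality $\eta(s|m)\le(s-m)^2/(m-m^2)$ gives $\mathcal H_0\le y(0)^2$. Also $y_\infty(s)\le Ce^{-\mu s}Y(s)$. So (6.4) gives $Y\le Cy(0)+CY^2$. For small $y(0)$, a continuity argument yields $Y\le Cy(0)$ and keeps $U$ in a compact subset of $\mathcal O$. The solution is therefore global, and it is unique by Section 5.2.

In both cases,
$$
y(t)\le C\epsilon_0e^{-\mu t},\qquad \epsilon_0^2:=\mathcal E_{k,w}(0)+\mathcal H_0. \tag{6.5}
$$

### 6.2 Time and momentum derivatives

Let $f_{j\beta}=\partial_t^j\partial_p^\beta f$. We prove by induction on $n=j+|\beta|\le k$ that
$$
\|f_{j\beta}(t)\|_{L^2_p(H_x^{k-n})}\le C\epsilon_0e^{-\mu t}, \tag{6.6}
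$$
where $C$ may depend on an upper bound for $\epsilon_0$. The case $n=0$ is (6.5).

Assume (6.6) for all orders below $n$. The local conservation laws
$$
\partial_tV=-\sum_l\partial_{x_l}\int p_l\psi\,w^{-1}f\,dp
$$
show that $\|\partial_t^iV\|_{H^{k-i}}\le C\epsilon_0e^{-\mu t}$ for $i\le n$.

Since $k>3/2$, multiplication maps $H^{k-i}\times H^{k-i'}$ continuously into $H^{k-i-i'}$ whenever $i,i'\ge0$ and $i+i'\le k$. By the chain rule, the same exponential bound holds for $\partial_t^i(\nu-\bar\nu)$ in $H^{k-i}$ and for $\partial_t^i\partial_p^\beta(\nu G)$ in $L^2_p(H^{k-i}_x)$.

Differentiating the equation gives
$$
(\partial_t+p\cdot\nabla_x+\nu)f_{j\beta}=\partial_t^j\partial_p^\beta(\nu G)-\sum_{i=1}^j\binom ji(\partial_t^i\nu)f_{j-i,\beta}-\sum_l\beta_l\,\partial_{x_l}f_{j,\beta-e_l}.
$$
Every $f_{j'\beta'}$ on the right has order below $n$. So the right side is $O(\epsilon_0e^{-\mu t})$ in $L^2_p(H_x^{k-n})$. Multiplication by $\nu-\bar\nu$ has norm $O(e^{-\mu t})$ on this space. Since $\mu<\bar\nu$, Duhamel's formula and Gronwall's inequality give (6.6).

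To justify a derivative in $p$, apply the same estimate to difference quotients. For a derivative in $t$, work first on $\{|p|\le R\}$, where the equation itself supplies the derivative. The bounds do not depend on $R$, so we may let $R\to\infty$.

Summing (6.6) gives
$$
\mathcal E_{k,w}(t)\le C\epsilon_0^2e^{-2\mu t}.
$$
This proves Theorem 2(ii). For $w=(m-m^2)^{-1/2}$ we have $\epsilon_0^2\le2\mathcal E_{k,w}(0)$, which proves Theorem 3(ii). ∎
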